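\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp exponents for augmented Hessian equations]{Augmented Hessian equations on Riemannian manifolds: sharp Sobolev exponents for local second derivative estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Hessian of a solution to an augmented Hessian equation locally in terms of its $C^1$ and $W^{2,p}$ norms, and we find the optimal range of $p$ for all Hessian and Hessian quotient operators. For $\sigma_k$, the range is $p\geq (n+k(k-1))/2$ if the lower order terms are arbitrary $C^2$ functions. It is $p\geq k(k-1)/2$ if the augmenting term satisfies the weak Ma--Trudinger--Wang condition and the right hand side is convex in the gradient, and in that case no Sobolev norm is needed when $k=2$. These exponents are half of those in a theorem of Duncan, which we also improve for every operator it covers.
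\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much integrability of the Hessian forces a pointwise bound on it. Let $\Omega$ be a bounded domain in a smooth Riemannian manifold $(M^n,g)$, $n\geq2$. We study solutions $u\in C^2(\Omega)$ of
\begin{equation}\label{eq}
f(\lambda(W))=B(x,u,du),\quad \lambda(W)\in\Gamma,\quad\text{where } W=\nabla^2u-A(x,u,du).
\end{equation}
Here $\lambda$ denotes eigenvalues with respect to $g$. The symmetric $2$-tensor $A(x,z,\xi)$ and the positive function $B(x,z,\xi)$ are of class $C^2_{\mathrm{loc}}$. With $\Gamma_k^+=\{\sigma_1,\dots,\sigma_k>0\}$, we assume throughout that
\begin{align}
&\Gamma\text{ is an open, convex, symmetric cone with }\Gamma_n^+\subseteq\Gamma\subsetneq\Gamma_1^+,\label{s1}\\
&f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)\text{ is symmetric, concave and homogeneous of degree one},\label{s2}\\
&f>0\text{ and }f_{\lambda_i}>0\text{ in }\Gamma,\qquad f=0\text{ on }\partial\Gamma.\label{s3}
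\end{align}
We say that \emph{the estimate holds with exponent $p$} if, for each $\Omega'\Subset\Omega$, all solutions satisfy
\[
\|\nabla^2u\|_{L^\infty(\Omega')}\leq C,
\]
with $C$ depending only on $f,\Gamma,p,g,A,B,\Omega,\Omega'$ and an upper bound for $\|u\|_{C^1(\Omega)}+\|\nabla^2u\|_{L^p(\Omega)}$. It holds \emph{unconditionally} if the $L^p$ norm can be omitted.

For a symmetric matrix $X$ we write $X\in\Gamma$ and $f(X)$ in place of $\lambda(X)\in\Gamma$ and $f(\lambda(X))$. Put $F(X)=\partial f/\partial X$ and $a(X)=F(X)/\tr F(X)$, and let $a_1\leq\dots\leq a_n$ be the eigenvalues of $a(X)$. Duncan \cite[Theorem 1.1]{D} assumed that
\begin{equation}\label{gamma}
\det a(X)\geq c\,\big(f(X)/\tr X\big)^{\gamma}\quad\text{for all }X\in\Gamma.
\end{equation}
He proved the estimate for $p>n+\gamma$, and for $p>\gamma$ when $A$ and $B$ are convex in $\xi$.

Our exponents involve two numbers. The first, $\kappa\in\{0,\dots,n-1\}$, is the least integer such that the vector $(1,\dots,1,0,\dots,0)$ with $\kappa+1$ ones lies in $\Gamma$. It bounds the number of directions in which ellipticity can degenerate. The second, $\theta\geq0$, measures the rate of degeneration:
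\begin{equation}\label{theta}
a_1(X)\geq c\,\big(f(X)/\tr X\big)^{\theta}\quad\text{for all }X\in\Gamma.
\end{equation}
Condition \eqref{gamma} implies \eqref{theta} with $\theta=\gamma$. Conversely, by \eqref{partial} below, \eqref{theta} implies \eqref{gamma} with $\gamma=\kappa\theta$.\medskip

\noindent\textbf{Example 1:} For $(f,\Gamma)=((\sigma_k/\sigma_l)^{1/(k-l)},\Gamma_k^+)$ with $0\leq l<k\leq n$ and $k\geq2$, we have $\kappa=k-1$ and $\theta=\max\{k-l,2\}$ (see Lemma \ref{quot}). The value of $\gamma$ used in \cite{D} is $\kappa\theta$.\medskip

\noindent\textbf{Example 2:} If $(1,0,\dots,0)\in\Gamma$, then $\kappa=\theta=0$.\medskip

The tensor $A$ is called \emph{regular}, or said to satisfy the weak Ma--Trudinger--Wang condition \cite{MTW,JT}, if $D_\xi^2A[\eta,\eta](Z,Z)\geq0$ whenever $\eta(Z)=0$. This is weaker than convexity in $\xi$. We distinguish two cases.\medskip

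\noindent\textbf{Case 1:} $A$ is regular. In addition, either $B$ is convex in $\xi$, or $\tr F(X)\geq c\tr X/f(X)$ on $\Gamma$. (The latter holds for $\sigma_2^{1/2}$ and its trace modifications.)\smallskip

\noindent\textbf{Case 2:} $A$ and $B$ are arbitrary.

\begin{thm}\label{A}
Assume \eqref{s1}--\eqref{s3} and \eqref{theta}. Then the estimate holds with exponent
\[
p\geq\frac{\kappa\theta}{2}\quad\text{in Case 1},\qquad p\geq\frac{n+\kappa\theta}{2}\quad\text{in Case 2}.
\]
It holds unconditionally in Case 1 if $\theta<2$ or $\kappa\theta\leq2$, and in Case 2 if $\theta<1$.
\end{thm}

In Example 1 this halves both exponents of \cite{D} and includes the endpoints. For a general operator $\kappa\theta$ may exceed $\gamma$, but the same method improves on \cite{D} under \eqref{gamma} alone.

\begin{thm}\label{B}
Assume \eqref{s1}--\eqref{s3} and \eqref{gamma}. Then the estimate holds with exponent $p>\frac{\kappa}{\kappa+1}\gamma$ in Case 1, and with exponent $p>\frac n2+\frac{\kappa}{\kappa+1}\gamma$ in Case 2.
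\end{thm}

In particular, convexity of $A$ can be replaced by regularity, which answers a question raised in \cite{D}. For the operators of Example 1 we obtain the exact range of exponents.

\begin{thm}\label{C}
Let $(f,\Gamma)$ be as in Example 1.
\begin{enumerate}[\rm(1)]
\item In Case 1, the estimate holds unconditionally if $k-l\leq2$, and with exponent $p\geq\frac12(k-1)(k-l)$ if $k-l\geq3$.
\item In Case 2, it holds with exponent $p\geq\frac12\big(n+(k-1)\max\{k-l,2\}\big)$.
\item Neither bound on $p$ can be lowered. For each smaller $p$ there are a Euclidean ball $\Omega$ centred at $0$, a tensor $A\in C^2$, and smooth solutions $u_\eps$ with $B=1$ that are bounded in $C^1(\Omega)\cap W^{2,p}(\Omega)$ and satisfy $|D^2u_\eps(0)|\to\infty$ as $\eps\to0$. In Case 1, $A$ is convex in $\xi$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{cone}
The assumption $\Gamma\neq\Gamma_1^+$ excludes only multiples of the Laplacian. It implies $|X|\leq C\tr X$ on $\Gamma$. Indeed, otherwise $\overline\Gamma$ contains some $\mu\neq0$ with $\sigma_1(\mu)=0$, and the permutations of $\mu$ generate the whole hyperplane $\{\sigma_1=0\}$ as a convex cone. So the assumption is equivalent to the cone condition of \cite{D}, and it suffices to bound $\Delta u$ from above.
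\end{rmk}

We now compare these results with earlier work, beginning with $A=0$ on Euclidean domains. For $\sigma_k$, Urbas \cite{U01} proved the estimate for $p>k(n-1)/2$, and the singular solutions of Pogorelov and Urbas \cite{U90} rule out $p<k(k-1)/2$ when $k\geq3$. The endpoint $k(k-1)/2$ was reached by Collins \& Mooney \cite{CM} for $k=n$, and recently by Lyu \cite{Lyu} for all $k$. Lyu also treats weak solutions and rough right hand sides, which we do not. For quotients with $k=n$, Lu \& Tsai \cite{LT} obtained the sharp exponent, improving on \cite{BCGJ}. For $B=1$, Li \& Wu proved the unconditional estimate for $\sigma_2$ \cite{LW1} and for $k-l\leq2$ \cite{LW2}; the latter result is also due to Qiu \& Yan (see the discussion in \cite{LW2}). These special cases of Theorem \ref{C}(1) are therefore known. To our knowledge, the sharp exponent for $1\leq l\leq k-3$ and $k<n$ is new even when $A=0$.

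When $A\neq0$, local estimates hold for strictly regular $A$ \cite{MTW,JT}, and fail in general by the Heinz--Lewy example \cite{Sch}. The best previous Sobolev exponents that we know of are those of Duncan \cite{D,D22} and Duncan \& Nguyen \cite{DN}. Apart from the theorem quoted above, they give $p>3n/2$ for $\sigma_2$. For $\sigma_k$ on Euclidean domains with $A$ a multiple of the identity, they give $p>(k+1)n/2$, or $p>kn/2$ under a sign condition. Since $n+k(k-1)\leq kn$, Theorem \ref{C}(2) contains all of these a priori estimates.

A geometric equation for which $A$ is not regular is the $\sigma_k$-Yamabe equation in the negative cone \cite{GV}. It is \eqref{eq} with $f=\sigma_k^{1/k}$, $B=e^{2u}$ and $A=du\otimes du-\frac12|du|^2g+A_g$, where $A_g$ is the Schouten tensor. Theorem \ref{C}(2) gives the following.

\begin{cor}
For $n\geq3$ and $2\leq k\leq n$, the estimate holds for the negative $\sigma_k$-Yamabe equation with exponent $p\geq\frac12(n+k(k-1))$.
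\end{cor}

\begin{rmk}
We do not know whether the exponent in the corollary is optimal for that particular $A$. Nor do we know whether $\frac{\kappa}{\kappa+1}\gamma$ in Theorem \ref{B} can always be replaced by $\gamma/2$ when $\kappa\geq2$.
\end{rmk}

We briefly describe the method. As in \cite{BCGJ,D}, the main tool is the Alexandrov--Bakelman--Pucci (ABP) argument. However, we apply it to a functional of the differences $u(\exp_xy)-u(x)$ with $|y|<2h$, rather than to $\Delta u$, and we measure the $h$-neighbourhood of the contact set. A degenerate direction then costs a factor $h$ instead of $h^2$, which accounts for the halving of the exponents.

Several ingredients have precedents. Comparison of $u$ with its radial averages is central in \cite{Lyu} and in the work of Jin, Liu \& Zhang \cite{JLZ}. The latter adapts a lower test function of Deng, Hu, Huang, Liu, Sheng \& Zhang, and shows for the $k$-Hessian equation that smallness at one scale implies regularity. Lemma \ref{L3} is a counterpart of that criterion, and like \cite{JLZ} we linearise at a test matrix rather than at $W$. The quadratic terms in our functional are a finite difference form of the term $|\nabla u|^2$ commonly used for regular $A$ \cite{JT}. Section \ref{gap} draws on the ABP method on submanifolds \cite{Br} and on the use of the volume of the gradient graph in \cite{WY}.

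Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{SA}, \ref{SB} and \ref{SC} respectively.

\section{Proof of Theorem \ref{A}}\label{SA}

We use the following conventions.\smallskip

\noindent$\bullet$ $U_\rho(x)$ is a geodesic ball, and $U_\rho=U_\rho(o)$ for a fixed point $o$. By a covering argument it suffices to bound $\Delta u$ in $U_{R/2}$, where $\overline{U_{5R}}\subset\Omega$ and $R\leq1/5$ is small in terms of $g$ and $\Gamma$.\smallskip

\noindent$\bullet$ The positive constants $c,C$, and those implied by $O(\cdot)$ and $\approx$, depend on $f$, $\Gamma$, $g$, $A$, $B$, $R$, the exponents involved and $\|u\|_{C^1}$. Any further dependence is stated.\smallskip

\noindent$\bullet$ $D$ and $\Delta_0$ are Euclidean derivatives in normal coordinates, and $X:Y=\tr(XY)$.\smallskip

\noindent$\bullet$ $H=1+|\nabla^2u|$, and $H_\rho(x)$ is the mean of $H$ over $U_\rho(x)$. By Remark \ref{cone}, $H\leq C(1+\tr W)$.\smallskip

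Concavity and homogeneity give
\begin{equation}\label{supp}
F(X):X=f(X),\qquad F(X):Y\geq f(Y)\qquad(X,Y\in\Gamma).
\end{equation}
In particular $\tr F\geq f(I)$. Now take $Y$ diagonal in an eigenbasis of $a$, with entries $(1,\dots,1,0,\dots,0)-c(1,\dots,1)\in\Gamma$. This gives $a_1+\dots+a_{\kappa+1}\geq c$, and hence the partial uniform ellipticity (cf.\ \cite{Yuan})
\begin{equation}\label{partial}
a_i\geq c\quad\text{for }i>\kappa.
\end{equation}

\subsection{The main steps}

For $x\in\overline{U_{4R}}$ and $0<s\leq R$, write $v=u\circ\exp_x$ and set
\[
m_s(x)=s^{-2}\fint_{|y|<s}\big(v(y)-v(0)\big)\,dy.
\]
Then $|m_s|\leq C_*/s$ for a constant $C_*\geq1$, and $m_s\to\Delta u/(2n+4)$ uniformly as $s\to0$. Since \eqref{theta} persists when $\theta$ increases, we may assume $\theta>0$. Define
\[
(\beta,p_*)=\Big(\frac2\theta,\ \frac{\kappa\theta}2\Big)\ \text{ in Case 1},\qquad(\beta,p_*)=\Big(\frac2{\theta+1},\ \frac{n+\kappa\theta}2\Big)\ \text{ in Case 2}.
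\]
The proof has three steps. First, $m_s=O(s^{-\beta})$. Second, $s^\beta m_s$ is small at some definite scale. Third, smallness at one scale bounds $\Delta u$.

\begin{lem}\label{L1}
Suppose $\beta\leq1$ and $\kappa\geq1$. Then $m_s\leq C_0s^{-\beta}$ in $U_{2R}$ for $0<s\leq R$, where $C_0\geq1$ depends also on $\|H\|_{L^{p_*}(U_{4R})}$.
\end{lem}

\begin{lem}\label{L2}
Suppose $\beta\leq1$ and $\kappa\geq1$, and let $\delta,\bar h\in(0,R]$. Then $m_{h_0}\leq\delta h_0^{-\beta}$ in $U_R$ for some $h_0\in[c,\bar h]$, where $c$ depends also on $\delta$, $\bar h$ and $\|H\|_{L^{p_*}(U_{4R})}$.
\end{lem}

\begin{lem}\label{L3}
For each $C_0\geq1$ there is $\delta\in(0,R]$ with the following property. Suppose $h_0\leq\min\{R,\delta^{1/\beta}\}$, and that in $U_R$
\[
m_{h_0}\leq\delta h_0^{-\beta},\qquad m_s\leq C_0h_0^{1-\beta}/s\quad(0<s\leq h_0).
\]
Then $\Delta u\leq Ch_0^{-\beta}$ in $U_{R/2}$.
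\end{lem}

We record some elementary facts about $m_s$. In normal coordinates the metric is $\delta_{ij}+O(|y|^2)$. So for small $R$ we have $|D^2v|\leq CH$ and $\Delta_0v\geq cH-C$, with $H$ evaluated at $\exp_xy$. The mean $\bar v(\rho)$ of $v$ over $\{|y|=\rho\}$ satisfies
\begin{equation}\label{mean}
\bar v'(\rho)=\frac\rho n\fint_{|y|<\rho}\Delta_0v,\qquad s^2m_s=\int_0^s\big(1-(\rho/s)^n\big)\bar v'(\rho)\,d\rho.
\end{equation}
Consequently
\begin{equation}\label{pot}
c\int_0^{s/2}\rho H_\rho\,d\rho-Cs^2\leq s^2m_s\leq C\int_0^s\rho H_\rho\,d\rho.
\end{equation}

Given $h$, let $\nu$ be the probability measure on $\{|y|<2h\}$ whose density is proportional to the Green function $\int_{|y|}^{4h}\rho^{1-n}d\rho$ of the ball of radius $4h$. The normalising factor is a constant multiple of $h^{-2}$. Thus, using \eqref{pot} and Fubini's theorem for the last inequality,
\begin{equation}\label{nu}
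d\nu\geq ch^{-2}|y|^{2-n}dy\geq ch^{-n}dy,\qquad m_h(x)\leq C\int H(\exp_xy)\,d\nu.
\end{equation}

\begin{lem}\label{flat}
Suppose $t\geq1$, $5h\leq R$ and $m_{2h}\leq t$ in $U_{5h}(x)\subset U_{3R}$. Then there is an affine function $\ell$ with $|D\ell|\leq C$ such that $|v-\ell|\leq Cth^2$ for $|y|\leq4h$, and
\[
\int H(\exp_xy)\,d\nu\leq Ct,\qquad\int|Dv-D\ell|^2d\nu\leq Ct^2h^2.
\]
\end{lem}

\begin{proof}
By \eqref{pot}, $\int_0^h\rho H_\rho\,d\rho\leq Cth^2$ in $U_{5h}(x)$, and hence $H_{h/2}\leq Ct$ there. Let $v_*$ be the convolution of $v$ with a smooth radial mollifier supported in $\{|y|\leq h/4\}$. For $|y|\leq4h$ we get $|D^2v_*(y)|\leq Ct$. The first formula in \eqref{mean}, centred at $y$, gives
\[
|v_*(y)-v(y)|\leq C\int_0^{h/4}\rho H_{2\rho}(\exp_xy)\,d\rho\leq Cth^2.
\]
Let $\ell$ be the first order Taylor polynomial of $v_*$ at $0$, and put $\tilde v=v-\ell+C|y|^2+Cth^2$. On $\{|y|\leq 4h\}$ we have $0\leq\tilde v\leq Cth^2$ and $\Delta_0\tilde v\geq cH$, and therefore $\Delta_0\tilde v^2\geq2|D\tilde v|^2$. Green's formula on this ball, applied to $\tilde v$ and $\tilde v^2$, gives the two integral bounds.
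\end{proof}

\subsection{Contact points}\label{contact}

Let $t,\Lambda\geq1$ and $0<\zeta\leq1$. We say that \emph{growth occurs} at $(x_0,h,r)$ with parameters $(t,\zeta,\Lambda)$ if $U_{2r}(x_0)\subset U_{3R}$ and
\begin{gather}
r\leq\zeta,\qquad h\leq c_1\zeta r,\qquad\text{and in Case 2 also } r\leq t^{-1/2},\label{G1}\\
m_h(x_0)\geq(1+\zeta)t,\qquad m_{2h}\leq t\ \text{ and }\ m_s\leq\Lambda th/s\ \ (0<s\leq h)\ \text{ in }U_{2r}(x_0).\label{G2}
\end{gather}
Here $c_1$ is a small constant. In this subsection we assume that growth occurs, and all constants are independent of $x_0,h,r,t,\zeta,\Lambda$. Note that $th\leq C_*$, and that Lemma \ref{flat} applies at every point of $\overline{U_r(x_0)}$.

By the \emph{synchronous frame} at $x$ we mean an orthonormal frame that is parallel along the geodesics issuing from $x$. Put
\[
G^y(x)=u(\exp_xy)-u(x),\qquad y\in T_xM.
\]
Let $\Pi$ be the orthogonal projection of $L^2(\nu)$ onto the complement of the linear functions of $y$. Let $\psi(x,y)$ be a function, $C^2$ in $x$, such that $|\psi|,|\nabla_x\psi|,|\nabla^2_x\psi|\leq1$ at each point $x$ when it is written in the synchronous frame at that point. Until Section \ref{gap} we only need $\psi=0$. For $\tau\in(0,1]$ define the $C^2$ function
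\[
\Phi=h^2m_h+\tau\int\Big(C_1G+\frac{(\Pi G)^2}{2th^2}+\frac t2G^2+th\,\psi G\Big)d\nu.
\]
Write $h^2m_h=\int\mu G\,d\nu$, where $\mu$ is radial and $0\leq\mu\leq C$ by \eqref{nu}. The derivative of $\Phi$ with respect to $G$ is the weight
\[
w=\mu+\tau\Big(C_1+\frac{\Pi G}{th^2}+tG+th\,\psi\Big).
\]
By Lemma \ref{flat}, $G^y=D\ell\cdot y+O(th^2)$, and so $|\Pi G|\leq Cth^2$. Also $|G|\leq Ch$. Hence we can fix $C_1$ so that, in $\overline{U_r(x_0)}$,
\begin{equation}\label{w}
\tau\leq w\leq C,\qquad\bar w:=\int w\,d\nu\geq1,\qquad\Big|\int wy\,d\nu\Big|+\Big|\int wG\,d\nu\Big|\leq Cth^2.
\end{equation}
(Only the last two terms of $w$ contribute to $\int wy\,d\nu$.) Similarly $|\Phi|\leq Cth^2$ and $|\Phi-h^2m_h|\leq C\tau th^2$. We fix $\tau=c\zeta$ so that $|\Phi-h^2m_h|\leq\zeta th^2/8$. The constant $c_1$ is chosen after this.

In normal coordinates centred at $x_0$, let
\[
\phi(x)=\frac{\Phi(x)}{th^2}-C_2\frac{|x|^2}{r^2},
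\]
with $C_2$ so large that $\phi\leq\phi(0)-1$ on $\{|x|=r\}$. The \emph{contact set} $\cC$ consists of the points at which $\phi-q\cdot x$ attains its maximum over $\{|x|\leq r\}$ for some $|q|\leq\zeta/(4r)$. It is a compact subset of $U_r(x_0)$, on which $N:=-D^2\phi\geq0$. Each such $q$ is a value of $D\phi$ on $\cC$, so
\begin{equation}\label{abp}
\int_\cC\det N\,dx\geq c(\zeta/r)^n.
\end{equation}
On $\cC$ we also have $\Phi\geq\Phi(x_0)-\zeta th^2/4$, and therefore
\begin{equation}\label{cp}
m_h\geq(1+\zeta/2)t,\qquad|\nabla\Phi|\leq Cth^2/r,\qquad\nabla^2\Phi\leq th^2(Cr^{-2}g-N).
\end{equation}

Below, a superscript $y$ on $W$, $B$ or $H$ denotes the value at $\exp_xy$, in the synchronous frame at $x$.

\begin{lem}\label{key}
Let $x\in\cC$, and let $N'$ satisfy $0\leq N'\leq N$ and $N'\leq h^{-2}I$. Then there is $X\in\Gamma$ with $\tr X\leq Ctf(X)$ such that $a=a(X)$ satisfies
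\begin{enumerate}[\rm(i)]
\item $a:N'\leq Cr^{-2}$;
\item $a_1\leq C\zeta^{-3}\log(2\Lambda/\zeta)\,(h/r)^2$;
\item $\int\cE(W^y)\,d\nu\leq C\zeta^{-1}th^2r^{-2}$, where $\cE(Y):=a:Y-f(Y)/\tr F(X)\geq0$ on $\Gamma$.
\end{enumerate}
Moreover $c\Lambda^{-n}t\leq H_h(x)\leq Ct$.
\end{lem}

\begin{proof}
\emph{Step 1: expansions.} Work in the synchronous frame $(e_i)$ at $x$. Let $\xi^y$ be the value of $\nabla u$ at $\exp_xy$, and put $\eta=\xi^y-\xi^0$. Consider the map $x'\mapsto\exp_{x'}(y^ie_i(x'))$ at $x'=x$. Its differential is given by Jacobi fields with zero initial derivative, so it equals $I+O(|y|^2)$. Its second covariant derivative is smooth in $y$ and vanishes at $y=0$, so it is linear in $y$ up to $O(|y|^2)$. The chain rule, and Taylor's formula for $A$ and $B$, give
\begin{align}
\nabla G^y&=\eta+O(|y|^2),\qquad Dv(y)=\xi^y+O(|y|^2),\label{e1}\\
\nabla^2G^y&=W^y-W^0+\mathcal L(y,G^y,\eta)+Q+O(h^2H^y+h|\eta|),\label{e2}\\
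B^y-B^0&=\mathcal L'(y,G^y,\eta)+Q'+O(h^2+h|\eta|).\label{e3}
\end{align}
Here $\mathcal L,\mathcal L'$ are linear maps with bounded coefficients independent of $y$,
\[
Q=\int_0^1(1-s)D^2_\xi A\big(x,u(x),\xi^0+s\eta\big)[\eta,\eta]\,ds,
\]
and $Q'$ is the same expression for $B$. Thus $|Q|+|Q'|\leq C|\eta|^2$. If $A$ is regular, splitting $Z$ into components parallel and orthogonal to $\eta$ gives $Q(Z,Z)\geq-C|\eta||Z||\eta\cdot Z|$. Hence in Case 1
\begin{equation}\label{mtw}
Q\geq-b\,\eta\otimes\eta-Cb^{-1}|\eta|^2I\quad\text{for every }b>0.
\end{equation}

\emph{Step 2: a matrix inequality.} Let $P=\int\Pi\nabla G\otimes\Pi\nabla G\,d\nu$. We differentiate $\Phi$, and estimate the products of $\nabla_x\psi$ with $\nabla G$ by Young's inequality. This gives $\nabla\Phi=\int w\nabla G\,d\nu+O(th^2)$ and
\begin{equation}\label{hess}
\nabla^2\Phi\geq\int w\nabla^2G\,d\nu+\frac\tau{th^2}P+\frac{\tau t}2\int\nabla G\otimes\nabla G\,d\nu-Cth^2I.
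\end{equation}
By \eqref{cp} and \eqref{e1}, $|\int w\eta\,d\nu|\leq Cth^2/r$. Lemma \ref{flat} gives $\int|\xi^y-D\ell|^2d\nu\leq Ct^2h^2$. Together these imply $|\xi^0-D\ell|\leq Cth$, and so
\begin{equation}\label{eta}
\int|\eta|^2d\nu+\int|\nabla G|^2d\nu\leq Ct^2h^2.
\end{equation}
Now integrate \eqref{e2} and \eqref{e3} against $w\,d\nu$. By \eqref{w}, \eqref{eta} and Lemma \ref{flat}, the linear terms and the error terms contribute $O(th^2/r)$. Moreover
\[
\int wQ\,d\nu+\frac{\tau t}2\int\nabla G\otimes\nabla G\,d\nu\geq-Cth^2r^{-2}I.
\]
In Case 2 this follows from \eqref{eta} and $t\leq r^{-2}$. In Case 1 it follows from \eqref{mtw} with $b=c\tau t$, together with \eqref{e1}, \eqref{eta} and $\tau^{-1}\leq Cr^{-1}$. Combining \eqref{cp} and \eqref{hess}, we obtain
\[
\bar wW^0\geq Y:=\int wW^y\,d\nu+\frac\tau{th^2}P+th^2N'-C_3th^2r^{-2}I.
\]
Each term of $Y$ has norm at most $Ct$.

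\emph{Step 3: choice of $X$.} Since $Y\leq\bar wW^0$, there is $s\geq0$ such that $X=Y+sI$ lies in $\Gamma$ and $f(X)=\bar wB^0\approx1$. Clearly $s\leq Ct$, so $\tr X\leq Ctf(X)$. By \eqref{supp}, $F(X):Y\leq\bar wB^0$, that is,
\begin{equation}\label{main}
\int w\,\cE(W^y)\,d\nu+\frac\tau{th^2}\,a:P+th^2\,a:N'\leq C_3\frac{th^2}{r^2}+\frac{\int w(B^0-B^y)\,d\nu}{\tr F(X)}.
\end{equation}
We claim that the last term is at most $Cth^2r^{-2}$. Its numerator is at most $Cth^2/r-\int wQ'\,d\nu$. If $B$ is convex then $Q'\geq0$, and the claim follows. In general $|\int wQ'\,d\nu|\leq Ct^2h^2$, which suffices in Case 2. In the remaining case $\tr F(X)\geq c\max\{1,\tr X\}$. By \eqref{nu} and \eqref{cp},
\[
\tr X\geq\tr Y\geq\tau(ct-C)-Cc_1^2\zeta^2t.
\]
So $\tr F(X)\geq c\tau t$ for small $c_1$, and the claim follows again. The three terms on the left of \eqref{main} are nonnegative. This proves (i) and (iii), and shows that
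\begin{equation}\label{aP}
a_1\tr P\leq C\zeta^{-1}t^2h^4r^{-2}.
\end{equation}

\emph{Step 4: a lower bound for $\tr P$.} Write $\Pi\nabla G^y=\nabla G^y-Ty$. The matrix $T$ satisfies $|T|\leq Ct$ by \eqref{eta}. By \eqref{e1}, $Dv(y)=\xi^0+Ty+\Pi\nabla G^y+O(|y|^2)$, and hence
\[
\Big|\bar v'(\rho)-\frac{\rho\tr T}n\Big|\leq\fint_{|y|=\rho}|\Pi\nabla G|+C\rho^2.
\]
For $0<\sigma\leq h/2$, the Cauchy--Schwarz inequality and \eqref{nu} give
\[
\int_\sigma^{2h}\fint_{|y|=\rho}|\Pi\nabla G|\,d\rho\leq Ch\big(\log(2h/\sigma)\tr P\big)^{1/2}.
\]
For smaller radii we use $|\bar v'|\leq C\rho H_\rho$ and the following consequence of \eqref{pot} and \eqref{G2}:
\begin{equation}\label{small}
\int_0^\sigma\rho H_\rho\,d\rho\leq C\Lambda th\sigma.
\end{equation}
In \eqref{mean}, the function $\rho\tr T/n$ contributes equally to $m_h$ and to $m_{2h}$. Therefore
\[
\frac{\zeta t}2\leq m_h(x)-m_{2h}(x)\leq\frac Ch\big(\log(2h/\sigma)\tr P\big)^{1/2}+Ch+C\Lambda t\frac\sigma h.
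\]
Take $\sigma=c\zeta h/\Lambda$ and recall that $h\leq c_1\zeta$. We obtain $\tr P\geq c\zeta^2t^2h^2/\log(2\Lambda/\zeta)$, and (ii) follows from \eqref{aP}.

Finally, $H_h(x)\leq Ct$ by Lemma \ref{flat}. With $\sigma=ch/\Lambda$, the bounds \eqref{pot}, \eqref{cp} and \eqref{small} give $cth^2\leq\int_\sigma^h\rho H_\rho\,d\rho\leq C\Lambda^nh^2H_h(x)$.
\end{proof}

\begin{lem}\label{balls}
At each point of $\cC$, let $a$ be given by Lemma \ref{key} with $N'=N(I+hrN)^{-1}$. Then there are $\mathcal N$ disjoint balls $U_h(x_i)$ with $x_i\in\cC$ such that
\[
\mathcal Nh^n\geq c\,\zeta^nr^n\inf_\cC\det\Big(a+\frac hrI\Big).
\]
\end{lem}

\begin{proof}
Since $N'\leq(hr)^{-1}I$, part (i) gives $(a+\frac hrI):N'\leq Cr^{-2}$. By the arithmetic--geometric mean inequality,
\[
\det N=\det N'\det(I+hrN)\leq Cr^{-2n}\,\frac{\det(I+hrN)}{\det(a+\frac hrI)}.
\]
The map $x\mapsto x-hrD\phi(x)$ has Jacobian $\det(I+hrN)$. It is injective on $\cC$, because $-D\phi$ is monotone there, and it moves points of $\cC$ by at most $h$. Let $\{x_i\}$ be a maximal $2h$-separated subset of $\cC$. The image of $\cC$ is covered by $\mathcal N$ balls of radius $Ch$, so $\int_\cC\det(I+hrN)\leq C\mathcal Nh^n$. The lemma now follows from \eqref{abp}.
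\end{proof}

\subsection{Proofs of Lemmas \ref{L1}--\ref{L3}}

We begin with a selection lemma, which is also used in Section \ref{SB}.

\begin{lem}\label{select}
Let $0<\beta'<1$, $\alpha\geq2$ and $p\geq1$. Put $d(x)=\dist(x,\partial U_{3R})$ and
\[
\Theta=\sup\{d(x)^\alpha s^{\beta'}m_s(x):x\in U_{3R},\ 0<s\leq R\}.
\]
If $\Theta$ exceeds a certain constant, then there are $d,h\in(0,1]$ and $t\geq1$ such that
\[
\Theta\leq2d^\alpha th^{\beta'},\qquad\int_{U_{4R}}H^p\geq c\,t^pr^n\inf\det\Big(a+\frac hrI\Big).
\]
Here $r=cd$ in Case 1 and $r=t^{-1/2}$ in Case 2. The infimum is over all $a=a(X)$ with $\tr X\leq Ctf(X)$ and $a_1\leq C(h/r)^2$.
\end{lem}

\begin{proof}
As $u$ is $C^2$, the supremum is attained at some $(x_0,h)$. Put $d=d(x_0)$, $\zeta=2^{\beta'/2}-1$ and $t=m_h(x_0)/(1+\zeta)$. Then $t\geq\Theta/(2d^2)$. Since $m_h\leq C_*/h$, we also have $h\leq h^{1-\beta'}\leq C_*d/\Theta$ and $h\sqrt t\leq\sqrt{C_*h}$. So for large $\Theta$, \eqref{G1} holds, $2h\leq R$, and $d(x)^{-\alpha}\leq2^{\beta'/2}d^{-\alpha}$ in $U_{2r}(x_0)$. Maximality gives $m_s\leq(2h/s)^{\beta'}t$ in that ball. Thus growth occurs with $\Lambda=2$. By Lemma \ref{key} and Jensen's inequality, each ball of Lemma \ref{balls} contributes at least $ct^ph^n$ to $\int H^p$.
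\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
If $\beta=1$, take $C_0=C_*$. Otherwise apply Lemma \ref{select} with $\beta'=\beta$, $\alpha=n$ and $p=p_*\geq1$. By \eqref{partial}, $\det(a+\frac hrI)\geq c(h/r)^\kappa$. So if $\Theta$ is large,
\[
t^{p_*}h^\kappa r^{n-\kappa}\leq C\int H^{p_*}.
\]
The left hand side is $c(th^\beta)^{\kappa/\beta}d^{n-\kappa}$ in Case 1, and $(th^\beta)^{\kappa/\beta}$ in Case 2. As $\kappa/\beta\geq1$, this bounds $\Theta$ in both cases.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
In this proof constants may depend on $C_0$, $\delta$ and $\bar h$. Let $0\leq\chi\leq1$ be a Lipschitz function that equals $1$ in $U_R$ and vanishes outside $U_{2R}$, and put $M(h)=\max\chi m_h$. Suppose that $M(h)>\delta h^{-\beta}$ for all dyadic $h$ in an interval $[h_1,\bar h]$. We must bound $h_1$ from below.

Since $M(h)\leq C_0h^{-\beta}$, there is $j_0\leq C$ such that any $j_0$ consecutive dyadic numbers in the interval include one with $M(h)\geq2^{\beta/2}M(2h)$. Fix such an $h$, and assume it is small. Let $x_0$ be a maximum point of $\chi m_h$, so that $\chi(x_0)\geq\delta/C_0$. Put
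\[
t=2^{-\beta/4}m_h(x_0)\approx h^{-\beta},\qquad\zeta=2^{\beta/4}-1.
\]
Let $r$ be a small constant in Case 1, and $r=t^{-1/2}$ in Case 2. Then $\chi\geq2^{-\beta/4}\chi(x_0)$ in $U_{2r}(x_0)$, so $m_{2h}\leq t$ there. In both cases $\theta\geq1$ and $h/r\approx t^{-\theta/2}$. In view of Lemma \ref{L1}, growth occurs with $\Lambda\leq C$. At any $x\in\cC$, Lemma \ref{key} gives
\begin{equation}\label{crit}
a_1\leq Ct^{-\theta},\qquad\int\cE(W^y)\,d\nu\leq Ct^{1-\theta}.
\end{equation}

We show that $H\approx t$ on most of $U_h(x)$. Let $e$ be a unit eigenvector of $a$ for $a_1$, and fix $y$. For $s\geq0$ define $\omega(s)$ by requiring that
\[
W(s)=W^y+s\,e\otimes e-\omega(s)I\in\Gamma,\qquad f(W(s))=B^y.
\]
Then $\omega(0)=0$, and $\omega'(s)=a(W(s))(e,e)\geq c(H^y+s)^{-\theta}$ by \eqref{theta}. Since $\cE(W(t))\geq0$ and $\theta\geq1$,
\[
\cE(W^y)+ta_1\geq\omega(t)\geq c\,t^{1-\theta}\log_+(t/H^y).
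\]
So \eqref{crit} gives $\int\log_+(t/H^y)\,d\nu\leq C$. We also know that $H_h(x)\leq Ct$. By \eqref{nu} and Chebyshev's inequality, there is a constant $L$ such that
\begin{equation}\label{S}
S_h:=\{t/L\leq H\leq Lt\}\cap U_{4R}\quad\text{fills at least $3/4$ of }U_h(x).
\end{equation}

Lemma \ref{balls} and \eqref{partial} now yield
\[
\int_{S_h}H^{p_*}\geq c\,t^{p_*}r^n(h/r)^\kappa\geq c.
\]
As $t\approx h^{-\beta}$, the sets $S_h$ have bounded overlap. The number of scales $h$ in question is therefore at most $C\int H^{p_*}$, and this bounds $h_1$ from below.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Let $t_0=\delta h_0^{-\beta}\geq1$ and $R_0=R$. For $j\geq1$ set
\[
h_j=2^{-j}h_0,\qquad\zeta_j=2^{-j/8}/100,\qquad t_j=(1+\zeta_j)t_{j-1},\qquad R_j=R_{j-1}-2r_j,
\]
where $r_j=R\zeta_j$ in Case 1 and $r_j=R\zeta_j(2t_0)^{-1/2}$ in Case 2. Then $t_j\leq2t_0$ and $R_j\geq R/2$. By the definition of $\beta$, in both cases
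\begin{equation}\label{ratio}
(h_j/r_j)^2\leq Ct_0^{-\theta}\zeta_j^{-2}4^{-j}\delta^{2/\beta}.
\end{equation}

We claim that $m_{h_j}\leq t_j$ in $U_{R_j}$ for all $j$. Suppose this first fails for some $j\geq1$, at a point $x_0$. Then \eqref{G2} holds at $(x_0,h_j,r_j)$ with parameters $(t_{j-1},\zeta_j,2^jC_0/\delta)$. If $\delta$ is small, \eqref{ratio} gives \eqref{G1}. By \eqref{theta}, the matrix $a$ of Lemma \ref{key} has $a_1\geq ct_0^{-\theta}$. Part (ii) of that lemma and \eqref{ratio} then give
\[
c\leq\zeta_j^{-5}4^{-j}\delta^{2/\beta}\log\frac{2^{j+1}C_0}{\delta\zeta_j}.
\]
The right hand side tends to zero with $\delta$, uniformly in $j$. So the claim holds for small $\delta$, and the lemma follows on letting $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $\beta>1$, the bound $m_s\leq C_*/s$ verifies the hypotheses of Lemma \ref{L3} with $C_0=C_*$ and a small constant $h_0$. The estimate is then unconditional. This covers $\theta<2$ in Case 1 and $\theta<1$ in Case 2. By \eqref{partial} it also covers $\kappa=0$.

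Otherwise, Lemma \ref{L1} provides $C_0$, Lemma \ref{L3} provides $\delta$, and Lemma \ref{L2} provides $h_0$. Since $C_0s^{-\beta}\leq C_0h_0^{1-\beta}/s$ for $s\leq h_0$, Lemma \ref{L3} applies. Finally, if $p_*=1$, then $\int_{U_{4R}}H\leq C\int_{U_{4R}}(\Delta u+C)\leq C$ by the divergence theorem, so the estimate is again unconditional.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{SB}

Condition \eqref{theta} holds with $\theta=\gamma$; define $\beta$ accordingly. By Theorem \ref{A} we may assume that $\kappa\geq1$ and $\beta\leq1$, in which case $p>1$. Put $\gamma'=\kappa\gamma/(\kappa+1)$. We apply Lemma \ref{select} with $\beta'=\beta/2$ and $\alpha=\max\{2,n/(p-\gamma')\}$, and suppose that $\Theta$ is large.

The matrices in that lemma satisfy $a_1\leq C(h/r)^2$, and $\det a\geq ct^{-\gamma}$ by \eqref{gamma}. Together with \eqref{partial}, this gives
\[
\det\Big(a+\frac hrI\Big)\geq c\max\Big\{\Big(\frac hr\Big)^\kappa,\ \frac rh\det a\Big\}\geq c(\det a)^{\kappa/(\kappa+1)}\geq ct^{-\gamma'}.
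\]
Hence $t^{p-\gamma'}r^n\leq C\int H^p$. In Case 1 this bounds $d^\alpha t$. In Case 2 it bounds $t$, because $p>\gamma'+n/2$. So $\Theta$ is bounded, and $m_s\leq C_0s^{-\beta/2}$ in $U_{2R}$ with $C_0$ depending on $\|H\|_{L^p}$. Lemma \ref{L3} now applies as soon as $h_0$ is small and $C_0h_0^{\beta/2}\leq\delta$.\qed

\section{Proof of Theorem \ref{C}}\label{SC}

In this section $(f,\Gamma)$ is as in Example 1, $\kappa=k-1$ and $\theta=\max\{k-l,2\}$.

\subsection{Ellipticity of Hessian quotients}

For $k-l\leq2$, the following inequality appears in \cite[Section 2]{LW2}.

\begin{lem}\label{quot}
Let $\lambda\in\Gamma_k^+$ and $\alpha_j=f_{\lambda_j}/\sum_if_{\lambda_i}$. For each $j$, either $\alpha_j\geq c$, or else $\lambda_j>0$ and $\alpha_j\geq c(f/\lambda_j)^2(f/\sigma_1)^{\theta-2}$.
\end{lem}

\begin{proof}
Let $s_i$ be the $i$th elementary symmetric function of $\lambda$ with $\lambda_j$ deleted, and let $s_{-1}=0$. Then $\sigma_i=s_i+\lambda_js_{i-1}$, and $s_i>0$ for $0\leq i\leq k-1$. By Newton's inequalities, the ratios $b_i=s_i/s_{i-1}$ satisfy $b_{i+1}\leq\frac i{i+1}b_i$ for $1\leq i\leq k-1$. Hence
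\[
(k-l)\frac{f_{\lambda_j}}f=\frac{s_{k-1}s_l-s_ks_{l-1}}{\sigma_k\sigma_l}\geq\frac{s_{k-1}s_l}{k\,\sigma_k\sigma_l},\qquad(k-l)\sum_i\frac{f_{\lambda_i}}f\leq\frac{n\sigma_{k-1}}{\sigma_k}.
\]
It follows that $\alpha_j\geq c\,s_{k-1}s_l/(\sigma_{k-1}\sigma_l)$.

If $\lambda_j\leq b_{k-1}$, then $\sigma_i\leq2s_i$ for $i\leq k-1$, and so $\alpha_j\geq c$. Otherwise $\sigma_k\leq2\lambda_js_{k-1}$ and $\sigma_{k-1}\leq2\lambda_js_{k-2}$. For $l=k-1$ this gives $\alpha_j\geq c(f/\lambda_j)^2$. For $l\leq k-2$ it gives $\alpha_j\geq cf^{k-l}\lambda_j^{-2}s_l/s_{k-2}$, and we conclude using $s_{k-2}/s_l\leq b_1^{k-l-2}\leq\sigma_1^{k-l-2}$.
\end{proof}

Since $\lambda_j\leq\sigma_1$, the lemma implies \eqref{theta}. Theorem \ref{A} therefore gives part (2) of Theorem \ref{C}, and part (1) when $k-l\geq3$.

\subsection{The case $k-l\leq2$}\label{gap}

We are in Case 1 with $\theta=2$ and $\beta=1$, so Lemma \ref{L1} holds with $C_0=C_*$. It remains to prove Lemma \ref{L2} without using a Sobolev norm. For $Y\in\Gamma_k^+$ with eigenvalues $\lambda_1\geq\dots\geq\lambda_n$, put
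\[
J(Y)=\prod_{i\leq k-1}(1+\lambda_i).
\]
It suffices to show that
\begin{equation}\label{J}
\int_{U_{4R}}J(W)\leq C\qquad\text{and}\qquad\int_{S_h}J(W)\geq c
\end{equation}
for the sets $S_h$ in the proof of Lemma \ref{L2}, since these sets have bounded overlap.\medskip

\emph{The upper bound.} This is a Hessian measure estimate, as in \cite{TW}. Let $Y=\nabla^2u+Cg\geq W$, so that $Y\in\Gamma_k^+$. By approximation we may assume $u$ is smooth. For $j<k$ we have $\sigma_j\geq\lambda_1\cdots\lambda_j$, by induction from $\sigma_j\geq\lambda_1\sigma_{j-1}(\lambda|1)$, where the bar denotes deletion of entries. So $J(W)\leq J(Y)\leq C\sum_{j<k}\sigma_j(Y)$.

For $1\leq j<k$, the Newton tensor $T=\partial\sigma_j/\partial Y$ satisfies $T:Y=j\sigma_j$ and $0\leq T\leq C\sigma_{j-1}I$. In an eigenbasis of $Y$,
\[
(\operatorname{div}T)_i=\sum_{i'\neq i}\sigma_{j-2}(\lambda|ii')\,(\nabla_iY_{i'i'}-\nabla_{i'}Y_{ii'}).
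\]
The last factor is bounded by the Ricci identity, and $0\leq\sigma_{j-2}(\lambda|ii')\leq C\sigma_{j-2}$ (with $\sigma_{-1}=0$). Integrating $T:Y$ by parts against a cutoff, we bound $\int\sigma_j$ by $C\int(\sigma_{j-1}+\sigma_{j-2})$ over a slightly larger ball. Induction on $j$ gives the upper bound.\medskip

\emph{The lower bound.} In the proof of Lemma \ref{L2} we now have $t\approx1/h$ and $r,\zeta,\Lambda\approx1$. In the normal coordinates at $x_0$, let $u_*=u*\rho_h$, where $\rho_h$ is a standard mollifier supported in $\{|x|\leq h/2\}$. Then $|D^2u_*|\leq Ch^{-1}$ and $|D^3u_*|\leq Ch^{-2}$. We substitute $x'=\exp_xy$ in
\[
Du_*(x)=\int D\rho_h(x-x')\big(u(x')-u(x)\big)\,dx'.
\]
The $x$-derivatives of $x-\exp_xy$ are $O(|y|)$, so the resulting kernel and its first two $x$-derivatives are $O(h^{-n-1})$. Hence for $b\in\R^n$ with $|b|\leq c$ we can write $b\cdot Du_*=\tau h^{-1}\int\psi_bG\,d\nu$, with $\psi_b$ as in Section \ref{contact}. The corresponding test function is $\phi_b=\phi_0+b\cdot Du_*$. Let $\cC_b$ be its contact set, $N_b=-D^2\phi_b$, and $\cC^*=\bigcup_b\cC_b$.

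For $x\in\cC_b$, apply Lemma \ref{key} with $N'=N_b(I+h^2N_b)^{-1}$, and put $\mathcal D=\det(a+h^2I)$. As in Lemma \ref{balls},
\begin{equation}\label{detb}
\det N_b\leq C\mathcal D^{-1}\det(I+h^2N_b)\leq C\mathcal D^{-1}\det K,\qquad K:=C_4I-h^2D^2\phi_0,
\end{equation}
where $C_4$ is large. Statements \eqref{crit} and \eqref{S} hold at $x$ with the same proofs. We claim that
\begin{equation}\label{claim}
Y\in\Gamma,\quad f(Y)\approx1,\quad\cE(Y)\leq Ch\qquad\Longrightarrow\qquad\mathcal D^{-1/2}\leq CJ(Y).
\end{equation}
Since $a:Y\geq\sum a_i\lambda_i$, we may assume that $Y=\diag(\lambda_i)$ and $a=\diag(a_i)$ in the same basis. Fix $i\leq k-1$. Add $s$ to $\lambda_1,\dots,\lambda_i$, and subtract $\omega(s)$ from all the eigenvalues so as to keep $f$ constant. By Lemma \ref{quot}, $\omega'(s)\geq c(1+\lambda_i+s)^{-2}$. Since $\cE\geq0$, we have $\omega(s)\leq Ch+nsa_i$. Taking $s=1+\lambda_i$ gives $c\leq Chs+ns^2a_i$, and so $(1+\lambda_i)^2(a_i+h^2)\geq c$. Together with \eqref{partial}, this proves \eqref{claim}.

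We use \eqref{claim} twice. First, by \eqref{crit} and \eqref{S}, it applies to $Y=W^y$ on a subset of $S_h$ filling half of $U_h(x)$. Thus
\begin{equation}\label{one}
\mathcal D^{-1/2}\leq C\mathcal I(x),\qquad\mathcal I(x):=h^{-n}\int_{S_h\cap U_h(x)}J(W).
\end{equation}
Second, as a bilinear form $D^2u_*(x)=\overline W+O(1)$, where $\overline W=\int W^y\,d\nu'$ for a probability measure $\nu'\leq C\nu$. Indeed, parallel transport over distance $h$ is $I+O(h)$ in coordinates, and $h\int H^y\,d\nu\leq C$. By concavity there is $s\geq0$ with $f(\overline W-sI)=\int B^y\,d\nu'$. Then $\cE(\overline W-sI)=\int\cE(W^y)\,d\nu'-s\leq Ch$. So \eqref{claim} gives
\begin{equation}\label{two}
\mathcal D^{-1/2}\leq CJ(\overline W)\leq C\prod_{i=1}^n(1+|\mu_i|),
\end{equation}
where $\mu_i$ are the eigenvalues of $D^2u_*(x)$.

If $x\in\cC_b$, then $|D\phi_0(x)+D^2u_*(x)b|\leq C$. For fixed $x$, the set of such $b$ with $|b|\leq c$ has measure at most $C/\prod(1+|\mu_i|)$. We integrate \eqref{abp} over $b$ and use \eqref{detb}, \eqref{one} and \eqref{two} to find
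\begin{equation}\label{last}
c\leq\int_{|b|\leq c}\int_{\cC_b}\det N_b\,dx\,db\leq C\int_{\cC^*}\mathcal I(x)\det K(x)\,dx.
\end{equation}

At each point of $\cC^*$ we have $|D\phi_0|\leq C/h$, and $\phi_0$ is touched from above on $\{|x|\leq r\}$ by a paraboloid of opening $Ch^{-2}$. So for large $C_4$ the map $x\mapsto C_4x-h^2D\phi_0(x)$ is injective on $\cC^*$, and it sends $\cC^*\cap U_h(x')$ into a ball of radius $Ch$ for every $x'$. Its Jacobian is $\det K$, and hence $\int_{\cC^*\cap U_h(x')}\det K\leq Ch^n$. By Fubini's theorem, the right hand side of \eqref{last} is at most $C\int_{S_h}J(W)$. This proves \eqref{J}, and completes the proof of part (1).

\subsection{Counterexamples}

We prove part (3) by prescribing the partial Legendre transform of the solution and then solving for $A$. The Case 1 family is modelled on the examples of Pogorelov and Urbas \cite{U90}. Let $d=n-\kappa$, and write $x=(x',y)\in\R^\kappa\times\R^d$.\medskip

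\emph{An algebraic identity.} For a positive definite $\kappa\times\kappa$ matrix $V$, a $\kappa\times d$ matrix $b$ and $s\in\R$, let
\[
W(V,b,s)=\begin{pmatrix}V^{-1}&-V^{-1}b\\-b^TV^{-1}&b^TV^{-1}b+sI\end{pmatrix}.
\]
This matrix is positive definite when $s>0$. Sylvester's determinant identity gives
\[
\det V\,\det(I+\lambda W)=(1+\lambda s)^d\det\Big(V+\lambda I+\frac\lambda{1+\lambda s}bb^T\Big).
\]
So $P_j=\sigma_j(W)\det V$ is a polynomial in $(V,b,s)$. Setting $s=0$, we see that $P_k(V,b,0)=0$, and that $P_l(V,b,0)$ is homogeneous of degree $\kappa-l$ in $V$ and positive for $V>0$. Setting $V=0$ and $b=0$, we see that
\[
P_k-P_l=sE(V,b,s)-P_l(V,b,0)
\]
for a polynomial $E$ with $E(0,0,s)=d$. By the implicit function theorem, $P_k=P_l$ has an analytic solution $s=S(V,b)$ near $(0,0)$, and it satisfies $S=P_l(V,b,0)/E(V,b,S)$. For small $V>0$ and small $b$, it follows that $S>0$ and $f(W(V,b,S))=1$.\medskip

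\emph{The solutions.} Let $q\in\R^\kappa$. In Case 2, put $\alpha=\theta-1$, fix $\mu>2/\alpha$, and set
\[
\varrho^2=|q|^2+(|y|^2+\eps^2)^\alpha,\qquad v(q,y,\eps)=\varrho^{2+\mu}.
\]
In Case 1 we have $\theta\geq3$. Put $\mu=2/(\theta-2)$, let $K\geq1$ be a constant to be chosen, and for $|y|\leq1/K$ set
\[
\varrho^2=|q|^2+\eps^2,\qquad v(q,y,\eps)=\big(1-K|y|^2/2\big)\varrho^{2+\mu}.
\]
In both cases $V=v_{qq}\approx\varrho^\mu I$. For $\eps>0$ define the smooth function
\[
u_\eps(x)=\eps+\max_q\big(x'\cdot q-v(q,y,\eps)\big).
\]
The maximiser is $q=D_{x'}u_\eps$, and $x'=v_q$. In particular $|q|^{1+\mu}\leq C|x'|$. With $b=v_{qy}$, differentiation gives $D^2u_\eps=W(V,b,0)-\diag(0,v_{yy})$. Hence for small $x$ and $\eps$,
\[
f(D^2u_\eps-\hat A)=1,\qquad\text{where }\hat A(q,y,\eps)=-\diag\big(0,\ v_{yy}+S(V,b)I\big).
\]

\emph{Regularity of $A$.} Let $\partial$ denote derivatives in $(q,y,\eps)$. In Case 2, $\varrho$ is homogeneous of degree one when $q$ has weight $1$ and $y,\eps$ have weight $1/\alpha\leq1$. So in both cases $|\partial^jV|+|\partial^jb|\leq C\varrho^{\mu-j}$ for $j\leq2$. The formula for $S$ then gives
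\begin{equation}\label{dS}
\big|\partial^j\big(S(V,b)-S(0,0)\big)\big|\leq C\varrho^{\mu(\theta-1)-j}\qquad(j\leq2),
\end{equation}
and $\mu(\theta-1)>2$. Likewise $|\partial^jv_{yy}|\leq C\varrho^{2+\mu'-j}$, where $\mu'=\mu-2/\alpha>0$ in Case 2 and $\mu'=\mu$ in Case 1. Thus $\hat A$ is $C^2$ near the origin.

The value $z=u_\eps(x)$ satisfies $z-x'\cdot q=\eps-v(q,y,\eps)$. Since $v$ is $C^2$ and $v_\eps(0)=0$, this relation can be solved near the origin for a $C^2$ function $\eps=\hat\eps(x,z,q)$. Let $\xi'$ denote the first $\kappa$ components of $\xi$, and define
\[
A(x,z,\xi)=\hat A\big(\xi',y,\hat\eps(x,z,\xi')\big).
\]
Then every $u_\eps$ with small $\eps$ solves \eqref{eq} with this one tensor $A$ and with $B=1$, on a fixed small ball $\Omega$.

In Case 1, $\hat A=(K\varrho^{2+\mu}-S)\diag(0,I)$ and $\mu(\theta-1)=2+\mu$. For derivatives in $(q,\eps)$ alone, the constant in \eqref{dS} is independent of $K$, because $K|y|\leq1$. So for large $K$ the Hessian of $K\varrho^{2+\mu}-S$ in $(q,\eps)$ is at least $\varrho^\mu I$. The second derivatives of $\hat\eps$ contribute only $O(\varrho^{1+\mu})$ after composition. Hence $A$ is convex in $\xi$ near the origin.

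To define $A$ globally, compose it with a smooth truncation in $z$, and multiply by a cutoff in $\xi'$ that equals $1$ for $|\xi'|\leq2\delta$ and vanishes for $|\xi'|\geq3\delta$, with $\delta$ small. Then add a large multiple of $(|\xi'|^2-\delta^2)_+^3\diag(0,I)$. In Case 1 the result is convex in $\xi$ everywhere. After shrinking $\Omega$, the equation is unchanged.\medskip

\emph{Integrability.} The functions $u_\eps$ are bounded in $C^1(\Omega)$, and $D^2_{x'}u_\eps(0)=V(0,0,\eps)^{-1}$ is unbounded as $\eps\to0$. Since $|D^2u_\eps|\leq C\varrho^{-\mu}$ and $dx=\det V\,dq\,dy$,
\[
\int_\Omega|D^2u_\eps|^p\,dx\leq C\int_{|q|,|y|\leq1}\varrho^{\mu(\kappa-p)}\,dq\,dy.
\]
In Case 1 this is bounded uniformly in $\eps$ when $p<\kappa+\kappa/\mu=\kappa\theta/2$. In Case 2 it is bounded when $p<\kappa+(\kappa+d/\alpha)/\mu$, and this threshold tends to $(n+\kappa\theta)/2$ as $\mu\downarrow2/\alpha$. This completes the proof of Theorem \ref{C}.\qed

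\end{document}
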